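\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kum}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\too}{\longrightarrow}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
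\newtheorem{assumptions}[theorem]{Assumptions}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Kolyvagin's descent and mock plectic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G18, 11G40}

\begin{abstract}
Let $E_{/\Q}$ be an elliptic curve with multiplicative reduction at a prime $p$ inert in a quadratic imaginary field $K$. Fornea and Gehrmann proved, under mild hypotheses, that the $p$-Selmer rank of $E_{/K}$ is two when $L(E/K,1)=0$ and the mock plectic invariant $\mathcal{Q}_K$ is non-zero. We give a direct proof. The invariant is the first of a family of Kolyvagin classes obeying a self-dual local condition at $p$, which differs from the usual one by a single line, so Kolyvagin's rank one argument applies. No main conjecture, level raising or parity theorem is used, and the ramification hypothesis on $E[p]$ is removed.
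\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This article gives a short proof of the theorem of Fornea--Gehrmann \cite{FG} which detects elliptic curves of Selmer \emph{rank two} by means of the mock plectic invariants of Darmon--Fornea \cite{DF} (see \cite{Fornea} for a recent refinement of these invariants). We show that it is a \emph{rank one} theorem for a slightly different Selmer group.

\begin{assumptions}\label{ass1}
Throughout, $K\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$ is a quadratic imaginary field and $E_{/\Q}$ is an elliptic curve of conductor $N=pN^+N^-$, where
\begin{itemize}
\item $p$ is a prime, inert in $K$, which does not divide $N^+N^-$,
\item every prime factor of $N^+$ splits in $K$,
\item $N^-$ is the product of an even number of distinct primes inert in $K$.
\end{itemize}
\end{assumptions}

Write $T$ for the $p$-adic Tate module of $E$, and put $V:=T\otimes\Q_p$ and $\epsilon:=a_p(E)\in\{\pm1\}$. The mock plectic invariant is a pure tensor
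\[
\mathcal{Q}_K=Q\otimes w\ \in\ \HH^1(K,V)\otimes_{\Q_p}\HH^1_f(K_p,V),
\]
where $Q$ is a derivative of Heegner points of $p$-power conductor (see \eqref{MPI}). To study it, Fornea and Gehrmann build a bipartite Euler system, which requires level raising modulo $p^k$, multiplicity one and Ihara's lemma. They deduce one divisibility in the Heegner point main conjecture, find that the Selmer rank lies between $1$ and $3$, and conclude with the $p$-parity theorem. None of these steps is needed here.

The first part of this article is concerned with the prime $p$. Each eigenspace $\HH^1(K_p,V)^\pm$ for $\Gal(K_p/\Q_p)$ is a hyperbolic plane, so it has two isotropic lines: the Bloch--Kato line and one other. We prove that derivatives of local points span the Bloch--Kato line in the $\epsilon$-eigenspace and the \emph{other} line in the $(-\epsilon)$-eigenspace (Proposition \ref{localPROP}). In the second part we run Kolyvagin's descent, with two auxiliary primes, for the Selmer group defined by this self-dual condition. That group has rank one if $Q\neq0$ (Theorem \ref{rankONE}). When $L(E/K,1)=0$, switching back to the Bloch--Kato line raises the rank by exactly one.

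The closest earlier work is that of Bertolini--Darmon \cite{BD97}. They formed Kolyvagin classes from the same Heegner points, related their ramification at $p$ to $L(E/K,1)$, and bounded Mordell--Weil groups in analytic rank zero. Proposition \ref{SelmerPROP} is one implication of \cite[Proposition 2.11]{FG}, where it is deduced from their work; we include a proof of it. The descent is Kolyvagin's \cite{Kolyvagin}, in the form explained by Gross \cite{Gross} and McCallum \cite{McCallum}. The comparison of self-dual Selmer groups whose local conditions differ by a line comes from Howard \cite{Howard} and Mazur--Rubin \cite{MR}; the latter also treat inert primes of multiplicative reduction in dihedral towers. Lagrangian lines at $p$ are studied in great generality in \cite{BKNO}. Dividing a norm-compatible class by a generator of the augmentation ideal is a standard device in the theory of exceptional zeros (see for instance \cite{Castella}). What we add is the observation that the whole Kolyvagin system of $Q$ obeys a self-dual condition at $p$, and that this alone determines the rank.

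\begin{assumptions}\label{ass2}
We suppose that
\begin{itemize}
\item $p\ge5$,
\item the representation $\overline{\varrho}\colon G_\Q\to\mathrm{GL}(E[p])$ is surjective.
\end{itemize}
\end{assumptions}
In \cite{FG} it is further assumed that $\overline{\varrho}$ ramifies at each $\ell\mid N^-$ with $\ell^2\equiv1\pmod p$. We do not need this.

Let $E^+:=E$, let $E^-$ be its twist by $K$, and write $r_p$ for the $\Z_p$-corank of the $p$-primary Selmer group. Put $\delta_p^\pm:=1$ if $a_p(E^\pm)=+1$, and $\delta_p^\pm:=0$ otherwise. The following is \cite[Theorem 1.3]{FG}, now under Assumptions \ref{ass1} \& \ref{ass2} only.

\begin{theorem}\label{MainThm}
If $L(E/K,1)=0$ and $\mathcal{Q}_K\neq0$, then
\[
r_p(E/K)=2\qquad\text{and}\qquad\max_\pm\big\{r_p(E^\pm/\Q)+\delta_p^\pm\big\}=2.
\]
\end{theorem}

\begin{remark}
The proof also locates $Q$ in the Selmer group. It gives an exact sequence
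\begin{equation}\label{mainSES}
0\too\Q_p\cdot Q\too\HH^1_f(K,V)\xrightarrow{\ \loc_p^{-\epsilon}\ }\HH^1_f(K_p,V)^{-\epsilon}\too0.
\end{equation}
Taking a basis which contains $Q$, one sees that $\mathcal{Q}_K$ spans the image of $\bigwedge^2\HH^1_f(K,V)$ under
\[
x\wedge x'\mapsto x\otimes\loc_p^{-\epsilon}(x')-x'\otimes\loc_p^{-\epsilon}(x).
\]
This is the analogue for Selmer groups of \cite[Conjecture 2.16]{FG} at the trivial character.
\end{remark}

From \cite{FG} we take only the definition of $\mathcal{Q}_K$. We use freely class field theory, complex multiplication, the Eichler--Shimura relation, Tate's uniformization, and local and global duality \cite[Chapter I]{Milne}. The remaining inputs are three classical facts, stated in Section \ref{facts}.

\section{Mock plectic invariants}
\subsection{Heegner points on Shimura curves}
Let $\tau$ denote complex conjugation. For an element $x$ of a $\Z_p[\Gal(K/\Q)]$-module we put $x^\pm:=\frac12(1\pm\tau)x$. We abbreviate $a_\ell:=a_\ell(E)$ and $\widehat{A}:=A\otimes\widehat{\Z}$.

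\subsubsection{Ring class fields.}
Let $H_m$ be the ring class field of $K$ of conductor $m$. An inert prime of $K$ which does not divide $m$ splits completely in $H_m$. The letter $c$ always denotes a square-free product of inert primes $\ell\nmid N$.

The group $\G:=K_p^\times/\Q_p^\times$ is procyclic, and we fix a topological generator $\sigma$. For $n\ge1$ let $\G_n$ be its quotient of order $d_n:=(p+1)p^{n-1}$, and let $\G_0$ be trivial. Since $\mathcal{O}_K^\times=\{\pm1\}$, the reciprocity map gives
\[
\Gal(H_{cp^n}/H_1)=\G_n\times\prod_{\ell\mid c}\langle\sigma_\ell\rangle,
\]
where $\sigma_\ell$ has order $\ell+1$ and the factors are the inertia groups at $p$ and at the primes $\ell\mid c$. Kolyvagin's operators $\mathcal{D}_n:=\sum_{i=0}^{d_n-1}i\sigma^i\in\Z[\G_n]$ and $D_\ell:=\sum_{i=0}^{\ell}i\sigma_\ell^i$ satisfy
\begin{equation}\label{telescope}
(\sigma-1)\mathcal{D}_n=d_n-\sum_{g\in\G_n}g,\qquad(\sigma_\ell-1)D_\ell=\ell+1-\sum_{g\in\langle\sigma_\ell\rangle}g.
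\end{equation}

Let $H/K$ be a finite abelian extension. As $\mathrm{SL}_2(\F_p)$ is perfect, it is contained in $\overline{\varrho}(G_H)$. Hence $E(H)[p]=0$, and for $K\subseteq H'\subseteq H$ restriction is an isomorphism
\begin{equation}\label{infres}
\HH^1(H',E[p^k])\xrightarrow{\ \sim\ }\HH^1(H,E[p^k])^{\Gal(H/H')}.
\end{equation}

\subsubsection{Modular parametrization.}
Let $B/\Q$ be the quaternion algebra of discriminant $N^-$, let $R\subset B$ be an Eichler order of level $pN^+$, and let $X_{/\Q}$ be the associated compact Shimura curve. Its non-cuspidal complex points are the classes
\[
[z,b]\in B^\times\backslash\big((\C\setminus\R)\times\widehat{B}^\times\big)/\widehat{R}^\times.
\]
Fix a surjection $\varphi\colon\mathrm{Jac}(X)\to E$ over $\Q$ and a prime $\ell_\circ\nmid N$ with $a_{\ell_\circ}\not\equiv\ell_\circ+1\pmod p$. Up to the factor $a_{\ell_\circ}-\ell_\circ-1$, the parametrization used in \cite{FG} is the morphism
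\[
\pi\colon X\too E,\qquad x\mapsto\varphi\big((T_{\ell_\circ}-\ell_\circ-1)[x]\big),
\]
which we extend linearly to divisors. It satisfies $\pi\circ T_\ell=a_\ell\cdot\pi$ for $\ell\nmid N$. It also kills the fibres of the two degeneracy maps from $X$ to the curve $X'$ of level $N^+$. Indeed $\mathrm{Jac}(X')$ has good reduction at $p$, so it has no non-zero homomorphism to $E$.

\subsubsection{Points attached to the Bruhat--Tits tree.}
In the tree of $B_p^\times\cong\mathrm{GL}_2(\Q_p)$, let $e_\circ$ be the standard oriented edge, whose stabilizer is $\Q_p^\times R_p^\times$. An edge $ge_\circ$ is \emph{even} if $\ord_p(\det g)$ is even. Of an edge $e$ and its opposite $\overline{e}$, exactly one is even.

Fix an embedding $\psi\colon K\hookrightarrow B$ with $\psi(K)\cap R[1/p]=\psi(\mathcal{O}_K[1/p])$, and let $z_\psi$ be its fixed point in the upper half plane. Shimura's reciprocity law reads
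\begin{equation}\label{shimura}
\rec(\alpha)[z_\psi,b]=[z_\psi,\psi(\alpha)b]\qquad\forall\ \alpha\in\widehat{K}^\times.
\end{equation}
For each inert $\ell\nmid N$ choose $b_\ell\in R_\ell$ of reduced norm $\ell$, and put $b_c:=\prod_{\ell\mid c}b_\ell\in\widehat{B}^\times$. For an even edge $e=ge_\circ$ define
\[
x_c(e):=[z_\psi,gb_c],\qquad\mu_c(e):=\pi(x_c(e)),\qquad\mu_c(\overline{e}):=-\mu_c(e).
\]
The $p+1$ even edges at a given vertex yield a fibre of a degeneracy map. Therefore $\mu_c$ is \emph{harmonic}: its values on the edges leaving any vertex add up to zero.

Through $\psi$, the group $\G$ fixes a vertex $v_\psi$, and $\G_n$ permutes the vertices at distance $n$ from $v_\psi$ simply transitively. Choose a ray $e_1,e_2,\dots$ starting at $v_\psi$ and set
\[
P_{c,0}:=0,\qquad P_{c,n}:=\mu_c(e_n)\quad(n\ge1).
\]
By \eqref{shimura}, the point $P_{c,n}$ and the CM point it comes from are defined over $H_{cp^n}$. The following relations are well known (cf.~\cite[Section 2]{BD96}).

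\begin{lemma}\label{relations}
For $n\ge0$ and every inert prime $\ell\nmid Nc$ we have
\begin{enumerate}
\item[(i)] $\Tr_{H_{cp^{n+1}}/H_{cp^n}}(P_{c,n+1})=P_{c,n}$,
\item[(ii)] $\Tr_{H_{c\ell p^n}/H_{cp^n}}(P_{c\ell,n})=a_\ell P_{c,n}$,
\item[(iii)] $P_{c\ell,n}\equiv\mathrm{Frob}_\lambda(P_{c,n})$ modulo every prime $\lambda$ of $\overline{\Q}$ above $\ell$, where $\mathrm{Frob}_\lambda\in G_\Q$ is an arithmetic Frobenius element.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{shimura}, the trace in (i) is the sum of $\mu_c$ over the edges leaving the source of $e_{n+1}$, with $\overline{e}_n$ omitted if $n\ge1$. So (i) is harmonicity. For the rest, let $n\geq1$ and let $e$ be the even one of $e_n,\overline{e}_n$. By \eqref{shimura} again, the $\sigma_\ell$-conjugates of $x_{c\ell}(e)$ make up the divisor $T_\ell\,x_c(e)$, which gives (ii). The reduction of $x_c(e)$ modulo $\lambda$ is defined over $\F_{\ell^2}$. By the Eichler--Shimura relation, every point of $T_\ell\,x_c(e)$ therefore reduces to its image under Frobenius, which gives (iii).
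\end{proof}

\subsection{Derivatives}
\subsubsection{Trace-zero systems.}
Let $L=L_0$ be a number field or a finite extension of $\Q_p$, and let $\bigcup_nL_n$ be a $\G$-extension of $L$ with $\Gal(L_n/L)=\G_n$. Write $\Kum\colon E(L_n)\to\HH^1(L_n,T)$ for the Kummer map. A \emph{trace-zero system} is a trace-compatible sequence $y=(y_n)_{n\ge0}$ of points $y_n\in E(L_n)$ with $y_0=0$. By Lemma \ref{relations}(i), $P_c:=(P_{c,n})_n$ is a trace-zero system over $H_c$.

\begin{lemma}\label{division}
For a trace-zero system $y$ there is a unique corestriction-compatible sequence of classes $\xi_n\in\HH^1(L_n,T)$ such that $(1-\sigma)\xi_n=\Kum(y_n)$ for all $n$.
\end{lemma}
\begin{proof}
Put $\mathbf{T}:=T\otimes\Z_p[\![\G]\!]$, so that $\HH^1(L,\mathbf{T})=\varprojlim_n\HH^1(L_n,T)$ by Shapiro's lemma. Take cohomology of $0\to\mathbf{T}\xrightarrow{1-\sigma}\mathbf{T}\to T\to0$ and use $\HH^0(L,T)=0$.
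\end{proof}

\begin{definition}
The \emph{derivative} of $y$ is the class $\partial y:=\xi_0\in\HH^1(L,T)$.
\end{definition}

By uniqueness, $\partial$ is additive. Over $H_c$ it commutes with the action of $\Gal(K^{\mathrm{ab}}/K)$, and with localization at a prime above $p$, such a prime being totally ramified in the tower. Applying $\mathcal{D}_n$ to the equation of Lemma \ref{division} and using \eqref{telescope}, we find
\begin{equation}\label{kolyder}
\res_{L_n/L}(\partial y)=\Kum(\mathcal{D}_ny_n)+d_n\xi_n.
\end{equation}

\subsubsection{The invariant $\mathcal{Q}_K$.}
We unwind the definition given in \cite[Section 2.2]{FG}. The harmonic function $\mu_1$ is a measure of total mass zero on the set $\mathbb{P}^1(\Q_p)$ of ends of the tree. Up to a non-zero scalar it is the measure of loc.\ cit., because $x_1(\gamma e_\circ)=[\gamma^{-1}z_\psi,1]$ for $\gamma\in R[1/p]$ of reduced norm one. One integrates against it the function $t\mapsto(t-\omega)/(t-\overline{\omega})$, where $\omega,\overline{\omega}\in K_p$ are the fixed points of $\G$. The function is viewed in the pro-$p$ completion of the group of norm one elements of $K_p^\times$. The invariant $\mathcal{Q}_K$ is obtained from the integral by applying the global and local Kummer maps, descending to $H_1$ by \eqref{infres}, and averaging over $\Gal(H_1/K)$.

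Our ray identifies $\mathbb{P}^1(\Q_p)$ with $\G$, and the integrand becomes a constant times $\alpha\mapsto(\alpha/\overline{\alpha})^{\pm1}$. The constant does not contribute, so the $n$-th Riemann sum is $\pm\mathcal{D}_nP_{1,n}\otimes(\sigma/\overline{\sigma})$. By \eqref{kolyder} we obtain
\begin{equation}\label{MPI}
\mathcal{Q}_K=Q\otimes w,\qquad Q:=\cores_{H_1/K}(\partial P_1)\in\HH^1(K,T),
\end{equation}
for a non-zero vector $w\in\HH^1_f(K_p,V)^{-\epsilon}$.

Fix a set $\mathcal{A}\subset\widehat{K}^\times$ of representatives of the class group of $K$, all with trivial component at $p$, and put $\Sigma:=\sum_{\alpha\in\mathcal{A}}\rec(\alpha)\in\Z[\Gal(K^{\mathrm{ab}}/K)]$. Then
\begin{equation}\label{resQ}
\res_{H_1/K}(Q)=\partial(\Sigma P_1).
\end{equation}

\subsection{The local condition at $p$}
Fix an embedding $\overline{\Q}\hookrightarrow\C_p$ and put $F:=K_p$. The completion $F_n$ of $H_{cp^n}$ is the class field of the quotient $\G_n$ of $F^\times$. It does not depend on $c$, we have $F_0=F$, and every element of $\Q_p^\times$ is a norm from $F_n$. Since the fibres of the norm maps are compact, every $u_0\in\Q_p^\times$ extends to a norm-compatible sequence $u_n\in F_n^\times$.

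Over $F$ the curve $E$ is the Tate curve of a period $q\in p\Z_p$. We write $[u]\in E(\C_p)$ for the image of $u\in\C_p^\times$, and use the $G_F$-invariant homomorphism
\[
\nu\colon E(\C_p)\too\Q/\Z,\qquad[u]\mapsto\ord_p(u)/\ord_p(q).
\]
Recall that the kernel of $\Kum\colon E(F_n)\to\HH^1(F_n,T)$ is finite of order prime to $p$, that its image is isotropic for the Tate pairing, and that its cokernel is a free $\Z_p$-module of finite rank.

\subsubsection{Two isotropic lines.}
Put $W:=\HH^1(F,V)$, and let $W_f:=\HH^1_f(F,V)$ be the span of $\Kum(E(F))$. We say that a class of $\HH^1(F,T)$ lies in a subspace of $W$ if its image does. The Tate pairing on $W$ is symmetric, non-degenerate and invariant under $\Gal(F/\Q_p)=\Gal(K/\Q)$. So $W$ is the orthogonal sum of the two planes $W^\pm=\HH^1(\Q_p,V_p(E^\pm))$. Each plane contains the isotropic line $W_f^\pm$, hence exactly one other isotropic line $W_{\mathrm{tr}}^\pm$. Points coming from $\Q_p^\times$ lie in the $\epsilon$-eigenspace of $E(F)$, so $\Kum([1+p])$ spans $W_f^\epsilon$.

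\begin{definition}
We denote by $\LL$ the isotropic subspace $W_f^{\epsilon}\oplus W_{\mathrm{tr}}^{-\epsilon}$ of $W$.
\end{definition}

\begin{proposition}\label{localPROP}
The derivatives of the trace-zero systems over $F$ span $\LL$.
\end{proposition}
\begin{proof}
Let $U\subseteq W$ be their span. We establish three properties of $U$.

\smallskip\noindent
\emph{The space $U$ is isotropic.} Let $(\xi_n)$ and $(\xi_n')$ be attached to two trace-zero systems by Lemma \ref{division}. Fix $n\geq1$ and put $h(i):=\langle\sigma^i\xi_n,\xi_n'\rangle_{F_n}\in\Z_p$. Kummer classes pair to zero, so
\[
0=\big\langle\sigma^i(1-\sigma)\xi_n,(1-\sigma)\xi_n'\big\rangle_{F_n}=2h(i)-h(i+1)-h(i-1).
\]
Thus $h$ is an arithmetic progression. Being periodic, it is constant, and the projection formula gives
\[
\langle\xi_0,\xi_0'\rangle_F=\sum_{i=0}^{d_n-1}h(i)\in d_n\Z_p.
\]
As $n$ is arbitrary, $\langle\xi_0,\xi_0'\rangle_F=0$.

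\smallskip\noindent
\emph{The space $U$ contains $W_f^\epsilon$.} Take a norm-compatible sequence $(u_n)$ with $u_0=1+p$. The trace-zero system $y_n:=(1-\sigma)[u_n]$ has derivative $\Kum([1+p])$.

\smallskip\noindent
\emph{The space $U$ is not contained in $W_f$.} Take a norm-compatible sequence $(u_n)$ with $u_0=q$. Then $y_n:=[u_n]$ is a trace-zero system, and $\nu(y_2)=1/d_2$ has order divisible by $p$. Suppose that $\xi_0=\partial y$ lies in $W_f$. In the torsion-free group $\HH^1(F_2,T)/\Kum(E(F_2))$ the class $\xi_2$ is fixed by $\sigma$, so there $d_2\xi_2=\res(\xi_0)=0$. Hence $\xi_2=\Kum(P)$ for some $P\in E(F_2)$, and $y_2-(1-\sigma)P$ has finite order prime to $p$. So does its image $\nu(y_2)$ under $\nu$, a contradiction.

\smallskip
By the first two properties $W_f^\epsilon\subseteq U\subseteq(W_f^\epsilon)^\perp=W_f^\epsilon\oplus W^{-\epsilon}$, so $U$ is the sum of $W_f^\epsilon$ and an isotropic subspace of $W^{-\epsilon}$. By the third, that subspace is $W_{\mathrm{tr}}^{-\epsilon}$.
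\end{proof}

\begin{lemma}\label{hilbert90}
If a trace-zero system $y$ over $F$ satisfies $\nu(y_n)=0$ for all $n$, then $\partial y$ lies in $W_f$.
\end{lemma}
\begin{proof}
We have $y_n=[u]$ for a unit $u$ of $F_n$. The norm of $u$ is a unit in $q^\Z$, so it equals $1$. By Hilbert's Theorem 90, $y_n=(1-\sigma)P$ with $P\in E(F_n)$. The class $\xi_n-\Kum(P)$ is then fixed by $\sigma$, so it is restricted from $F$, because $\HH^0(F_n,T)=0$. Corestricting, we get $\partial y\in\Kum(E(F))+d_n\HH^1(F,T)$ for every $n$. Hence $\partial y\in\Kum(E(F))$.
\end{proof}

\subsection{The central value}
\subsubsection{Supersingular points.}\label{facts}
Let $B'/\Q$ be the definite quaternion algebra of discriminant $pN^-$, let $R'\subset B'$ be an Eichler order of level $N^+$, and consider the finite set $S:=B'^\times\backslash\widehat{B}'^\times/\widehat{R}'^\times$. We use the following classical facts.
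\begin{enumerate}
\item[(A)] (\cite[Theorem 3.4]{Ribet}, \cite[Section 3]{CV}.) The supersingular points of $X$ in characteristic $p$, or equivalently those of $X'$, are in bijection with $S$, compatibly with $T_\ell$ for $\ell\nmid N$. Given $g\in B_p^\times$, there are $\psi'\colon K\hookrightarrow B'$ and $b\in\widehat{B}'^\times$ such that $[z_\psi,\psi(\alpha)g]$ reduces to $[\psi'(\alpha)b]\in S$ for every $\alpha\in\widehat{K}^\times$ with trivial component at $p$.

\item[(B)] (\cite[Chapters V \& VI]{DR}, \cite[Theorem 4.7]{Buzzard}.) The universal deformation ring of a supersingular point of $X$ is $\widehat{\Z}_p^{\mathrm{ur}}[\![t,t']\!]/(tt'-p)$. The level structure at $p$ defines an isogeny of degree $p$ of one-dimensional formal groups, and one may take for $t,t'$ the maps induced on tangent spaces by this isogeny and its dual.

\item[(C)] (\cite[Th\'eor\`eme 2]{Waldspurger}.) Let $\Phi\colon S\to\C$ satisfy $T_\ell\Phi=a_\ell\Phi$ for all $\ell\nmid N$, so that it lies in the automorphic representation of $B'^\times$ attached to $E$. If $L(E/K,1)=0$, then $\int_{K^\times\backslash\widehat{K}^\times}\Phi(\psi'(\alpha)b)\,\mathrm{d}\alpha=0$ for all $\psi'\colon K\hookrightarrow B'$ and $b\in\widehat{B}'^\times$.
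\end{enumerate}
By (B), the points $x\in X(\C_p)$ with a given supersingular reduction $\overline{x}\in S$ are the image of the open annulus $0<\ord_p(t)<1$ under an analytic map. The number $\theta(x):=\ord_p(t(x))$ depends only on the isogeny of formal groups attached to $x$. In particular, isogenies of degree prime to $p$ leave it unchanged.

\subsubsection{The Selmer property.}
\begin{proposition}\label{SelmerPROP}
If $L(E/K,1)=0$, then $\loc_p(Q)$ lies in $W_f$.
\end{proposition}
\begin{proof}
As Berkovich spaces over $\C_p$, an annulus is simply connected and $\mathbb{G}_m\to E$ is a topological covering (see \cite[Chapter 4]{Berkovich}). So on each supersingular annulus $\pi$ lifts to an invertible analytic function. The valuation of such a function is $r+m\ord_p(t)$, with $r\in\Q$ and $m\in\Z$. There are finitely many annuli, and the claim is unaffected if we multiply $\pi$ by a positive integer. We may therefore assume that, for some function $\Phi\colon S\to\Z$,
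\begin{equation}\label{slope}
\nu(\pi(x))=\theta(x)\cdot\Phi(\overline{x})\pmod{\Z}
\end{equation}
for all $x$ with supersingular reduction. Applying $\nu$ to $\pi(T_\ell x)=a_\ell\pi(x)$ gives
\[
\theta(x)\cdot(T_\ell\Phi-a_\ell\Phi)(\overline{x})\in\Z\qquad\forall\ \ell\nmid N.
\]
On each annulus $\theta$ takes every rational value in $(0,1)$. Hence $T_\ell\Phi=a_\ell\Phi$.

Now let $n\ge1$, write $P_{1,n}=\pm\pi(x)$ with $x=[z_\psi,g]$, and take $\psi'$ and $b$ as in (A). For $\alpha\in\mathcal{A}$, the point $\rec(\alpha)x=[z_\psi,\psi(\alpha)g]$ is linked to $x$ by an isogeny of degree prime to $p$. So \eqref{slope} gives
\[
\nu(\Sigma P_{1,n})=\pm\,\theta(x)\sum_{\alpha\in\mathcal{A}}\Phi(\psi'(\alpha)b)\pmod\Z.
\]
The function $\alpha\mapsto\Phi(\psi'(\alpha)b)$ factors through the class group: it is invariant under $K_p^\times=\Q_p^\times\mathcal{O}_{K_p}^\times$ because $R'_p$ is the unique maximal order of $B'_p$, and under the units away from $p$ because these fix $x$. The sum is thus a multiple of the integral in (C), and it vanishes. We conclude by \eqref{resQ} and Lemma \ref{hilbert90}.
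\end{proof}

\section{Kolyvagin's descent}
In this part we determine the Selmer group cut out by $\LL$ and compare it with the usual one.

\subsection{Selmer groups}
For a prime $v\nmid p$ of $K$, the group $\HH^1(K_v,T)$ is the $p$-adic completion of $E(K_v)$. It is finite, and its classes are unramified if $v\nmid N$. It follows that $\HH^1(K,T)$ is finitely generated over $\Z_p$, and it is free because $E(K)[p]=0$. It also follows that the Bloch--Kato Selmer group is defined by the condition at $p$ alone:
\[
\HH^1_f(K,V)=\big\{x\in\HH^1(K,V)\ \big|\ \loc_p(x)\in W_f\big\}.
\]
Its dimension is $r_p(E/K)$, and its eigenspaces have dimensions $r_p(E^\pm/\Q)$. We set
\[
\SSS:=\big\{x\in\HH^1(K,T)\ \big|\ \loc_p(x)\text{ lies in }\LL\big\}.
\]
This is a saturated submodule of $\HH^1(K,T)$, stable under $\tau$. It contains $Q$ by \eqref{resQ} and Proposition \ref{localPROP}.

\begin{theorem}\label{rankONE}
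If $Q\neq0$, then $\SSS$ has rank one.
\end{theorem}

\subsection{Main theorem}
We first deduce the main result. Theorem \ref{rankONE} is proved in the two subsections that follow.

\begin{proof}[Proof of Theorem \ref{MainThm}]
We have $Q\neq0$ by \eqref{MPI}, so $\SSS\otimes\Q_p=\Q_p\cdot Q$. By Poitou--Tate duality the image $I$ of $\loc_p\colon\HH^1(K,V)\to W$ is its own orthogonal complement. Hence $I^{-\epsilon}$ is one of the two isotropic lines of $W^{-\epsilon}$. If it were $W_{\mathrm{tr}}^{-\epsilon}$, some element of $\SSS\otimes\Q_p=\Q_p\cdot Q$ would localize outside $W_f$, contrary to Proposition \ref{SelmerPROP}. Therefore $I^{-\epsilon}=W_f^{-\epsilon}$.

It follows that $\HH^1_f(K,V)^{-\epsilon}=\HH^1(K,V)^{-\epsilon}$ maps onto the line $W_f^{-\epsilon}$, with kernel $\SSS^{-\epsilon}\otimes\Q_p$. In the other eigenspace, $\HH^1_f(K,V)^{\epsilon}=\SSS^{\epsilon}\otimes\Q_p$ by the definition of $\LL$. This proves \eqref{mainSES}, and so $r_p(E/K)=2$.

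Since $p$ is inert, $a_p(E^\pm)=\pm\epsilon$. Thus $\delta_p^{\epsilon}=1$ and $\delta_p^{-\epsilon}=0$, and for both signs
\[
r_p(E^\pm/\Q)+\delta_p^\pm=1+\rank_{\Z_p}\SSS^\pm.
\]
One of the two ranks on the right is $1$ and the other is $0$, so the maximum is $2$.
\end{proof}

\begin{remark}
If $\loc_p(Q)$ does not lie in $W_f$, the same argument gives $I^{-\epsilon}=W_{\mathrm{tr}}^{-\epsilon}$ and $\HH^1_f(K,V)=0$. This is the rank zero situation of \cite{BD97}.
\end{remark}

\subsection{Kolyvagin classes}
Fix $k\ge1$ and put $n:=k+1$, so that $p^k\mid d_n$. Fix also an integer $C\geq1$, independent of $k$, which kills $\HH^1(K_v,T)$ for all $v\mid N^+N^-$.

\subsubsection{Kolyvagin primes.}
Put $M:=K(E[p^k])$. A \emph{Kolyvagin prime} is a prime $\ell\nmid N$, unramified in $K$, whose Frobenius in $\Gal(M/\Q)$ is conjugate to $\tau$. It is inert in $K$, and $p^k$ divides both $\ell+1$ and $a_\ell$. From now on $c$ is a product of distinct Kolyvagin primes.

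For each such $\ell$ fix a prime $\lambda$ of $\overline{\Q}$ above it, an arithmetic Frobenius element $\phi\in G_\Q$ at $\lambda$, and a lift of $\sigma_\ell$ to the inertia group at $\lambda$. The two eigenspaces of $\phi$ on $E[p^k]$ are cyclic of order $p^k$, and each is its own orthogonal complement for the Weil pairing. The group $G_{K_\ell}$ acts trivially on $E[p^k]$. So the localization at $\ell$ of a class $x\in\HH^1(K,E[p^k])$ is a homomorphism, determined by the two values
\[
\fin_\ell(x):=x(\phi^2),\qquad\sing_\ell(x):=x(\sigma_\ell).
\]
The element $\phi$ induces $\tau$ on $K$, and acts on tame inertia through $\ell\equiv-1\pmod{p^k}$. Hence
\begin{equation}\label{signs}
\fin_\ell(\tau x)=\phi\fin_\ell(x),\qquad\sing_\ell(\tau x)=-\phi\sing_\ell(x).
\end{equation}
If $x$ is unramified at $\ell$, the formula for the tame symbol shows that, for every class $x'$,
\begin{equation}\label{tame}
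\langle x,x'\rangle_\ell=0\iff\fin_\ell(x)\text{ and }\sing_\ell(x')\text{ are orthogonal for the Weil pairing}
\end{equation}
(cf.~\cite[Section 7]{Gross}).

\begin{lemma}\label{chebotarev}
Let $x_+\in\HH^1(K,E[p^k])^+$ and $x_-\in\HH^1(K,E[p^k])^-$. There are infinitely many Kolyvagin primes $\ell$ such that, for both signs, $x_\pm\neq0$ implies $\fin_\ell(x_\pm)\neq0$.
\end{lemma}
\begin{proof}
Some element of $G_K$ acts as $-1$ on $E[p]$, and its $p^k$-th power acts as $-1$ on $E[p^k]$. So $\HH^1(M/K,E[p^k])=0$, and a non-zero $x_\pm$ restricts to a non-zero $G_K$-equivariant homomorphism $G_M\to E[p^k]$. Its image contains $E[p]$, because $E[p]$ is irreducible over $K$. Therefore
\[
G_M\too E[p^k],\qquad g\mapsto x_\pm\big((\tau g)^2\big)=(1\pm\tau)\,x_\pm(g),
\]
is a non-zero homomorphism whenever $x_\pm\ne0$. A group is not the union of two proper subgroups, so a single $g\in G_M$ gives a non-zero value for each non-zero $x_\pm$. By Chebotarev's theorem, infinitely many primes have Frobenius conjugate to $\tau g$ in the Galois extension of $\Q$ cut out over $M$ by $x_+$ and $x_-$. At almost all of them, each non-zero $x_\pm$ has unramified and non-zero localization.
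\end{proof}

\subsubsection{The classes $\kappa_c$.}
Consider the trace-zero system $y_c:=\Sigma\big(\prod_{\ell\mid c}D_\ell\big)P_c$ over $H_c$ and the point
\[
Y_c:=\mathcal{D}_n\,y_{c,n}\in E(H_{cp^n}).
\]
By \eqref{telescope} and Lemma \ref{relations}(i),(ii), the class of $\mathcal{D}_n\big(\prod_{\ell\mid c}D_\ell\big)P_{c,n}$ in $E(H_{cp^n})/p^k$ is fixed by $\sigma$ and by every $\sigma_\ell$. So the class of $Y_c$ is fixed by $\Gal(H_{cp^n}/K)$. By \eqref{infres}, its Kummer image is the restriction of a unique $\kappa_c^\circ\in\HH^1(K,E[p^k])$. This class is represented by the cocycle
\begin{equation}\label{cocycle}
g\mapsto(g-1)Y_c'-\frac{(g-1)Y_c}{p^k},
\end{equation}
where $Y'_c\in E(\overline{\Q})$ satisfies $p^kY_c'=Y_c$ and the fraction is the unique $p^k$-th division point in $E(H_{cp^n})$.

\begin{definition}
We set $\kappa_c:=C\cdot\kappa_c^\circ\in\HH^1(K,E[p^k])$.
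\end{definition}

By \eqref{kolyder} and \eqref{infres}, the restriction of $\kappa_c^\circ$ to $H_c$ is $\partial y_c$ modulo $p^k$. In particular $\kappa_1$ is the reduction of $C\cdot Q$, by \eqref{resQ}. Below, a class of $\HH^1(K,T)$ and its image under the injection $\HH^1(K,T)/p^k\hookrightarrow\HH^1(K,E[p^k])$ are denoted by the same letter.

\begin{lemma}\label{orthogonal}
For $x\in\SSS$ and every prime $v\nmid c$ of $K$ we have $\langle x,\kappa_c\rangle_v=0$.
\end{lemma}
\begin{proof}
If $v\nmid N$, both classes are unramified at $v$. If $v\mid N^+N^-$, then $C\loc_v(x)=0$. Finally, $p$ splits completely in $H_c/K$, so $\loc_p(\kappa_c^\circ)$ is the reduction of the derivative of a trace-zero system over $F$. That derivative lies in $\LL$ by Proposition \ref{localPROP}. So does $\loc_p(x)$, and $\LL$ is isotropic.
\end{proof}

\begin{lemma}\label{finitesingular}
For every Kolyvagin prime $\ell\nmid c$ we have $\sing_\ell(\kappa_{c\ell})=\phi\fin_\ell(\kappa_c)$.
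\end{lemma}
\begin{proof}
Write $a_\ell=p^kA$ and $\ell+1=p^kA'$. We evaluate \eqref{cocycle} modulo $\lambda$, which is enough because reduction is injective on $E[p^k]$. The element $\phi^2$ fixes $H_{cp^n}$, and on the reduced curve $\phi^2-1=p^k(A\phi-A')$. Hence
\[
\fin_\ell(\kappa_c^\circ)\equiv(A\phi-A')Y_c.
\]
Next, $Y_{c\ell}=D_\ell Z$ with $Z:=\mathcal{D}_n\Sigma\big(\prod_{\ell'\mid c}D_{\ell'}\big)P_{c\ell,n}$. By \eqref{telescope} and Lemma \ref{relations}(ii) we have $(\sigma_\ell-1)Y_{c\ell}=p^k(A'Z-AY_c)$. Lemma \ref{relations}(iii), applied at the conjugates of $\lambda$, gives $Z\equiv\phi Y_c$. Since inertia acts trivially modulo $\lambda$,
\[
\sing_\ell(\kappa_{c\ell}^\circ)\equiv AY_c-A'Z\equiv(A-A'\phi)Y_c=\phi(A\phi-A')Y_c.\qedhere
\]
\end{proof}

\subsection{The rank one theorem}
\begin{proposition}\label{descent}
Let $\eta$ be a sign with $\kappa_c^\eta\neq0$. If $x\in\SSS^{-\eta}$ satisfies $\fin_{\ell'}(x)=0$ for all $\ell'\mid c$, then $x\in p\SSS^{-\eta}$.
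\end{proposition}
\begin{proof}
Suppose not. As $\SSS$ is saturated, $x$ has order $p^k$ in $\HH^1(K,E[p^k])$. Lemma \ref{chebotarev}, applied to $\kappa_c^\eta$ and $p^{k-1}x$, gives a Kolyvagin prime $\ell\nmid c$ such that $\fin_\ell(\kappa_c^\eta)\neq0$ and $\fin_\ell(x)$ has order $p^k$. By \eqref{signs}, $\fin_\ell(x)$ generates the $(-\eta)$-eigenspace of $\phi$.

Consider the global reciprocity law $\sum_v\langle x,\kappa_{c\ell}\rangle_v=0$. The terms with $v\nmid c\ell$ vanish by Lemma \ref{orthogonal}. Those with $v\mid c$ vanish because $x$ is locally trivial there. So $\langle x,\kappa_{c\ell}\rangle_\ell=0$. By \eqref{tame} and Lemma \ref{finitesingular}, $\phi\fin_\ell(\kappa_c)$ is orthogonal to the $(-\eta)$-eigenspace of $\phi$, hence belongs to it. By \eqref{signs} this means that $\fin_\ell(\kappa_c^\eta)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankONE}]
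Choose a sign $\eta$ with $Q^\eta\neq0$, and take $k$ so large that $\kappa_1^\eta\neq0$. Proposition \ref{descent} with $c=1$ gives $\SSS^{-\eta}=p\SSS^{-\eta}$. Hence $\SSS^{-\eta}=0$.

By Lemma \ref{chebotarev} there is a Kolyvagin prime $\ell$ with $\fin_\ell(\kappa_1^\eta)\neq0$. By Lemma \ref{finitesingular} and \eqref{signs},
\[
\sing_\ell(\kappa_\ell^{-\eta})=\phi\fin_\ell(\kappa_1^\eta)\neq0.
\]
Proposition \ref{descent}, with $c=\ell$ and the sign $-\eta$, now shows that the kernel of $\fin_\ell$ on $\SSS^\eta$ is contained in $p\SSS^\eta$. The image $\fin_\ell(\SSS^\eta)$ lies in an eigenspace of $\phi$, so it is cyclic. Thus $\SSS^\eta/p\SSS^\eta$ is cyclic, and $\SSS=\SSS^\eta$ has rank at most one. Since it contains $Q\neq0$, its rank is one.
\end{proof}

\begin{thebibliography}{BKNO25}

\bibitem[Ber90]{Berkovich}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

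\bibitem[BD96]{BD96}
M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996), 413--456.

\bibitem[BD97]{BD97}
M.~Bertolini and H.~Darmon, \emph{A rigid analytic Gross--Zagier formula and arithmetic applications} (with an appendix by B.~Edixhoven), Ann. of Math. (2) \textbf{146} (1997), 111--147.

\bibitem[BKNO25]{BKNO}
A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.

\bibitem[Buz97]{Buzzard}
K.~Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. \textbf{87} (1997), 591--612.

\bibitem[Cas24]{Castella}
F.~Castella, \emph{Exceptional zeros for Heegner points and $p$-converse to the theorem of Gross--Zagier and Kolyvagin}, arXiv:2409.01360.

\bibitem[CV05]{CV}
C.~Cornut and V.~Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. \textbf{10} (2005), 263--309.

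\bibitem[DF23]{DF}
H.~Darmon and M.~Fornea, \emph{Mock plectic points}, arXiv:2310.16758.

\bibitem[DR73]{DR}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[For26]{Fornea}
M.~Fornea, \emph{Plectic Heegner classes}, arXiv:2603.28327.

\bibitem[FG23]{FG}
M.~Fornea and L.~Gehrmann, \emph{Iwasawa theory and mock plectic points}, arXiv:2311.03100.

\bibitem[Gro91]{Gross}
B.~H. Gross, \emph{Kolyvagin's work on modular elliptic curves}, in: $L$-functions and arithmetic (Durham, 1989), London Math. Soc. Lecture Note Ser. 153, Cambridge Univ. Press, 1991, 235--256.

\bibitem[How04]{Howard}
B.~Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004), 1439--1472.

\bibitem[Kol90]{Kolyvagin}
V.~A. Kolyvagin, \emph{Euler systems}, in: The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 435--483.

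\bibitem[MR07]{MR}
B.~Mazur and K.~Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. (2) \textbf{166} (2007), 579--612.

\bibitem[McC91]{McCallum}
W.~G. McCallum, \emph{Kolyvagin's work on Shafarevich--Tate groups}, in: $L$-functions and arithmetic (Durham, 1989), London Math. Soc. Lecture Note Ser. 153, Cambridge Univ. Press, 1991, 295--316.

\bibitem[Mil06]{Milne}
J.~S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Rib89]{Ribet}
K.~A. Ribet, \emph{Bimodules and abelian surfaces}, in: Algebraic number theory, Adv. Stud. Pure Math. 17, Academic Press, 1989, 359--407.

\bibitem[Wal85]{Waldspurger}
J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\end{thebibliography}

\end{document}
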